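\documentclass[leqno,11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{innerthmrep}{Theorem}
\newenvironment{thmrep}[1]{\renewcommand\theinnerthmrep{#1}\innerthmrep}{\endinnerthmrep}
\newtheorem{innercorrep}{Corollary}
\newenvironment{correp}[1]{\renewcommand\theinnercorrep{#1}\innercorrep}{\endinnercorrep}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bfseries A short proof of Poisson approximation\\ for the length spectrum of random surfaces}
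\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Petri and Th\"ale bounded the total variation distance between the counts of short geodesics on a Brooks--Makover random surface and independent Poisson variables. We give a short, self-contained proof of their theorem, in which a geodesic is created by exchanging two labels in the gluing. The resulting error bound is polynomial in the combinatorial length. It extends Poisson approximation on the cusped surface from curves of length $o(\log\log N)$ to curves of length $c\log N$, for every $c<1/5$, where $2N$ is the number of triangles.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

In the model of Brooks and Makover \cite{BM}, a random hyperbolic surface is built from $2N$ ideal triangles whose sides are paired uniformly at random. A closed geodesic on this surface turns left or right in each triangle that it crosses. It therefore carries a word $w$ in the letters $L$ and $R$, and this word determines its length. The word is defined up to cyclic permutation and up to reversal combined with the exchange of $L$ and $R$. We call its equivalence class $[w]$ the \emph{type} of the geodesic.

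Let $Z_{[w],N}$ be the number of primitive closed curves of type $[w]$. Petri \cite{Petri} showed by the method of moments that, as $N\to\infty$, any finite collection of these counts converges to independent Poisson variables with means
\[
\lambda_{[w]}=\frac{|[w]|}{2|w|}\le 1\,.
\]
Here $|w|$ is the number of letters of $w$ and $|[w]|$ is the number of words in its class. Petri and Th\"ale \cite{PT} made this quantitative. The purpose of this note is to give a simpler proof of their theorem, which also yields a smaller error.

For a finite set $W$ of types, let $m_W$ be the largest number of letters of a type in $W$. Put $\bZ_{W,N}=(Z_{[w],N})_{[w]\in W}$, let $\bZ_W$ be the corresponding vector of independent Poisson variables, and write $d_{mTV}$ for the multivariate total variation distance.

\begin{thmrep}{\ref{thm:main}}
Let $N\in\NN$ and let $W$ be a finite set of types with $m_W\le N$. Then
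\[
d_{mTV}(\bZ_{W,N},\bZ_W)\le \frac{169\,|W|^3\,m_W^4}{N}\,.
\]
\end{thmrep}

Under the same hypothesis, \cite[Theorem 4.1]{PT} gives the larger bound $18\,|W|^3(6m_W)^{3m_W+4}/N$, from which a Poisson limit theorem for lengths $o(\log\log N)$ is deduced there. Removing the super-exponential factor gains a logarithm.

\begin{correp}{\ref{cor:length}}
For every $c<1/5$, the Poisson limit theorem holds jointly for all types of closed geodesics of length at most $c\log N$ on the cusped surface.
\end{correp}

The idea of the proof is as follows. Start at a side $x$ and turn as prescribed by $w$, arriving at a side $z$. Now exchange the labels $x$ and $z$ in the pairing. With probability $1-O(1/N)$, this closes the path into a curve of type $[w]$ and changes nothing else that we count. The exchange can be undone, so it gives an inequality between the probabilities of two neighbouring values of $\bZ_{W,N}$. An upper bound for the mean shows that this inequality is nearly an equality, and that equality is the recursion which characterises the Poisson law.

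The closest earlier work, besides \cite{PT}, concerns short cycles in random regular graphs, whose Poisson limit goes back to Bollob\'as \cite{Bollobas} and Wormald \cite{Wormald}. Comparing neighbouring probabilities by local changes is the method of switchings. It was applied to cycle counts by McKay, Wormald and Wysocka \cite{MWW}, and combined with Stein's method by Johnson \cite{Johnson}. Their switchings alter $2k$ edges to create a cycle of length $k$, and are counted in both directions. The proofs in \cite{PT} and in the work of Dumitriu, Johnson, Pal and Paquette \cite{DJPP} use couplings that insert a prescribed labelled cycle edge by edge, and then estimate sums over pairs of cycles. We let the surface choose the path, so that only two edges change, and we switch in one direction only. No conditioned model has to be constructed, and no overlaps of cycles have to be enumerated.

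Our two probabilistic tools are not new, but their proofs are short enough to include. Lemma \ref{lem:explore} is an exploration argument in the style of Broder and Shamir \cite{BS}. Lemma \ref{lem:poisson} is a form of the multivariate Chen--Stein bound, see \cite{AGG} and \cite[Chapter 10]{BHJ}. Its proof is Barbour's semigroup interpolation \cite{Barbour}, written with generating functions and a convolution norm as in Le Cam \cite{LeCam}. Finally, the observation that one gains a logarithm by following only words of small trace, instead of all words of a given length, appears in the constructions of surfaces with large systole in \cite{PW,LP}.

Section \ref{sec:geom} describes the model and Section \ref{sec:prob} contains the two probabilistic lemmas. The theorem and its consequences are proved in Section \ref{sec:result}.

\section{Geometric background: Random surfaces}\label{sec:geom}

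\subsection{The model}

Take $2N$ oriented ideal triangles and label their sides $1,\dots,6N$. Let $\Omega_N$ be the set of partitions of the sides into pairs, with uniform measure $\PP_N$ and expectation $\EE_N$. We regard $\omega\in\Omega_N$ as an involution without fixed points, so that $\omega(x)$ is the partner of the side $x$. Gluing partners with shear $0$, compatibly with the orientations, produces a cusped hyperbolic surface $S_O(\omega)$.

This surface retracts onto its dual graph $\Gamma(\omega)$, whose vertices are the triangles and whose edges are the pairs of $\omega$. Loops and multiple edges are allowed, and give cycles of length $1$ and $2$.

\subsection{Walks and curves}

A path that enters a triangle through the side $x$ leaves it through one of the other two sides: $\rho_L(x)$ if it turns left and $\rho_R(x)$ if it turns right. Given a side $x$ and a non-empty word $w=w_1\cdots w_k$, the \emph{walk} $(x,w)$ is defined by
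\[
x_0=x\,,\qquad y_i=\rho_{w_i}(x_{i-1})\,,\qquad x_i=\omega(y_i)\qquad(1\le i\le k)\,.
\]
It crosses the edges $\{y_1,x_1\},\dots,\{y_k,x_k\}$ of $\Gamma(\omega)$ without backtracking, and it \emph{ends at} $x_k$. It is \emph{closed} if $x_k=x$. A closed walk is \emph{primitive} if it is not a repetition of a shorter closed walk.

A \emph{curve} is a primitive closed walk, considered up to a change of starting point and direction. Its type is $[w]$, and $Z_{[w],N}(\omega)$ denotes the number of curves of this type. Curves correspond bijectively to the primitive, unoriented free homotopy classes on $S_O(\omega)$. Those of type $[L^k]$ surround a cusp. Every other curve is represented by a unique closed geodesic, of length
\begin{equation}\label{eq:length}
2\cosh^{-1}\Big(\frac{\tr(w)}{2}\Big)\,,\qquad\text{where}\quad
L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad R=\begin{pmatrix}1&0\\1&1\end{pmatrix},
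\end{equation}
see \cite{BM,Petri}. The proof of the theorem uses only the following two combinatorial facts.

\begin{lemma}\label{lem:walks}
Let $\omega\in\Omega_N$.
\begin{itemize}
\item[(a)] The walk $(x,w)$ is closed and primitive for exactly $Z_{[w],N}(\omega)/\lambda_{[w]}$ sides $x$.
\item[(b)] A tree in $\Gamma(\omega)$ contains no closed walk. In a subgraph with exactly one cycle, every primitive closed walk goes once around that cycle.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $k=|w|$. The dihedral group of order $2k$ changes the starting point and direction of a closed walk, and acts on its word by the operations that define $[w]$. A primitive walk is not fixed by a non-trivial rotation. It is not fixed by a reflection either, since two consecutive terms of the cyclic sequence $x_0,y_1,x_1,\dots,y_k$ would then be equal. So a curve of type $[w]$ consists of $2k$ walks, and each word in $[w]$ is carried by $2k/|[w]|=1/\lambda_{[w]}$ of them.

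(b) The edges of a closed walk form a connected graph with all degrees at least $2$. Such a graph contains a cycle, and if it contains only one then it equals that cycle. A walk on a cycle cannot change direction, and by primitivity it goes around only once.
\end{proof}

\section{Probabilistic background: Explorations and Poisson laws}\label{sec:prob}

\subsection{Exploring the pairing}

An \emph{exploration} from a fixed side $x$ reveals $\omega$ one pair at a time. At first, only the triangle of $x$ has been visited. In each step we use what has been revealed so far to choose a side of a visited triangle whose partner is unknown. We reveal the partner and declare its triangle visited. The step is a \emph{collision} if that triangle had been visited already. The revealed graph is connected. It is a tree if there is no collision, and it has exactly one cycle if there is exactly one collision.

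\begin{lemma}\label{lem:explore}
Let $j\ge1$. An exploration with at most $M$ steps has at least $j$ collisions with probability at most $(M^2/N)^j$.
\end{lemma}

\begin{proof}
We may assume that $M\le N$, as the bound is trivial otherwise. Given the past, the partner revealed in step $i$ is uniform among $6N-2i+1\ge4N$ sides, of which at most $3i\le 3M$ belong to visited triangles. Each step is therefore a collision with conditional probability at most $M/N$. There are at most $M^j$ ways to choose $j$ steps.
\end{proof}

\subsection{A criterion for Poisson approximation}

For random vectors with values in $\NN_0^d$, where $\NN_0=\{0,1,2,\dots\}$, we use the distance
\[
d_{mTV}(\bX,\bZ)=\sup_{B\subseteq\NN_0^d}\big|\PP[\bX\in B]-\PP[\bZ\in B]\big|
=\frac12\sum_{\bn\in\NN_0^d}\big|\PP[\bX=\bn]-\PP[\bZ=\bn]\big|\,.
\]
We write $\be_i$ for the $i$th unit vector.

\begin{lemma}\label{lem:poisson}
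Let $\bX$ take finitely many values in $\NN_0^d$ and put $p(\bn)=\PP[\bX=\bn]$. Let $\bZ$ have independent Poisson coordinates with means $\lambda_1,\dots,\lambda_d$. Then
\[
d_{mTV}(\bX,\bZ)\le\sum_{i=1}^d\ \sum_{\bn\in\NN_0^d}\big|(n_i+1)\,p(\bn+\be_i)-\lambda_i\,p(\bn)\big|\,.
\]
\end{lemma}

\begin{proof}
For a power series in $\zeta=(\zeta_1,\dots,\zeta_d)$, let $\|\cdot\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative, and probability generating functions have norm $1$. Let $F(\zeta)=\sum_{\bn}p(\bn)\zeta^{\bn}$ and $D_i=\partial_iF-\lambda_iF$, so that $\|D_i\|$ is the inner sum in the statement. For $0\le t\le1$, put
\[
H_t=F(1-t+t\zeta)\,G_t\,,\qquad G_t=\exp\Big((1-t)\sum_i\lambda_i(\zeta_i-1)\Big)\,,
\]
where $1-t+t\zeta$ is taken coordinatewise. Then $H_0$ and $H_1$ are the generating functions of $\bZ$ and $\bX$, and
\[
\partial_tH_t=\sum_i(\zeta_i-1)\,D_i(1-t+t\zeta)\,G_t\,.
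\]
We have $\|\zeta_i-1\|=2$ and $\|G_t\|=1$. Also $\|D_i(1-t+t\zeta)\|\le\|D_i\|$, because the substitution turns each monomial into a probability generating function. Integrating each coefficient over $t$ gives $2\,d_{mTV}(\bX,\bZ)=\|H_1-H_0\|\le2\sum_i\|D_i\|$.
\end{proof}

\section{The length spectrum}\label{sec:result}

\subsection{The main result}

Recall that the coordinates of $\bZ_W$ are independent Poisson variables with means $\lambda_{[w]}$, $[w]\in W$.

\begin{theorem}\label{thm:main}
Let $N\in\NN$ and let $W$ be a finite set of types with $m_W\le N$. Then
\[
d_{mTV}(\bZ_{W,N},\bZ_W)\le \frac{169\,|W|^3\,m_W^4}{N}\le\frac{18\,|W|^3\,(6m_W)^{3m_W+4}}{N}\,.
\]
\end{theorem}

\begin{remark}
(a) The words in $W$ may be proper powers, and the curves may intersect themselves. Iterates of shorter curves are not counted. This is how the theorem of \cite{PT} has to be read: otherwise $Z_{[w^2],N}\ge Z_{[w],N}$, which rules out independent Poisson limits.

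(b) One may prefer to count only the curves that pass through no triangle twice. The same bound then holds with the same proof. Indeed, Lemma \ref{lem:walks}(a) remains true for such walks, the mean in Step 1 below can only decrease, and the curve created in Step 2 is of this kind.
\end{remark}

In particular, $d_{mTV}(\bZ_{W_N,N},\bZ_{W_N})\to0$ for every sequence of sets with $|W_N|^3m_{W_N}^4=o(N)$. In terms of hyperbolic length this gives the following.

\begin{corollary}\label{cor:length}
Let $0<c<1/5$, and let $W_N$ be the set of all types for which the length \eqref{eq:length} lies in $(0,c\log N]$. Then
\[
\lim_{N\to\infty}d_{mTV}(\bZ_{W_N,N},\bZ_{W_N})=0\,.
\]
\end{corollary}

A connected surface in this model has genus $g\le(N+1)/2$, so this range includes all closed geodesics on $S_O(\omega)$ of length at most $c\log g$. We have not tried to optimise the constant $1/5$.

\subsection{Proofs}

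\begin{proof}[Proof of Theorem \ref{thm:main}]
The second inequality is clear. For the first, write $m=m_W$ and $p(\bn)=\PP_N[\bZ_{W,N}=\bn]$. Fix a word $w$ with $[w]\in W$, and put $k=|w|$, $\lambda=\lambda_{[w]}$ and $\be=\be_{[w]}$. By Lemma \ref{lem:poisson}, it suffices to show that
\begin{equation}\label{eq:goal}
\sum_{\bn}\big|(n_{[w]}+1)\,p(\bn+\be)-\lambda\,p(\bn)\big|\le\frac{169\,|W|^2m^4}{N}\,.
\end{equation}

\medskip\noindent\emph{Step 1: The mean.}
Fix a side $x$ and explore along the walk $(x,w)$, which takes at most $k$ steps. Suppose that the walk is closed and primitive. Then either there are at least two collisions or, by Lemma \ref{lem:walks}(b), the walk goes once around a cycle. In the second case the exploration has $k$ steps, and the partner revealed in the last one is $x$. This has probability at most $1/(6N-2k+1)$. Summing over $x$ and using Lemmas \ref{lem:walks}(a) and \ref{lem:explore}, together with $k\le m\le N$, we get
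\begin{equation}\label{eq:mean}
\frac{\EE_N[Z_{[w],N}]}{\lambda}\le 6N\Big(\frac{1}{6N-2k+1}+\frac{k^4}{N^2}\Big)\le1+\frac{7m^4}{N}\,.
\end{equation}

\medskip\noindent\emph{Step 2: Closing a walk.}
Let $U$ be the set of all words whose class lies in $W$. It is closed under cyclic permutation, and $|U|\le2m|W|$. Given a pairing $\omega$ and a side $x$, let $z$ be the side at which the walk $(x,w)$ ends. Let $T$ be the subgraph of $\Gamma(\omega)$ formed by the edge $\{\omega(x),x\}$ and all the walks
\[
(s,u)\qquad\text{with}\quad s\in\{x,\omega(x),z,\omega(z)\}\quad\text{and}\quad u\in U\,.
\]
Call $(\omega,x)$ \emph{good} if $T$ is a tree. We can explore $T$ from $x$ by revealing first the edge $\{\omega(x),x\}$, then the walk $(x,w)$, and then the other walks. This takes at most $1+4m|U|\le9m^2|W|$ steps. By Lemma \ref{lem:explore}, the proportion of pairs $(\omega,x)$ that are not good is at most
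\[
\delta=81\,|W|^2m^4/N\,.
\]

Let $(\omega,x)$ be good, and put $\omega'=\tau\omega\tau$, where $\tau$ is the transposition of $x$ and $z$. We claim that
\begin{equation}\label{eq:switch}
(x,w)\text{ is closed and primitive in }\Gamma(\omega')\,,\quad\text{and}\quad\bZ_{W,N}(\omega')=\bZ_{W,N}(\omega)+\be\,.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt},font=\small]
\foreach \p in {0,1.8,2.7,3.6,5.4} \node[v] at (\p,0) {};
\draw (1.8,0)--(3.6,0);
\draw[dashed] (0,0)--(1.8,0) (3.6,0)--(5.4,0);
\node[above] at (0.45,0) {$\omega(x)$};
\node[above] at (1.5,0) {$x$};
\node[above] at (4.05,0) {$\omega(z)$};
\node[above] at (5.1,0) {$z$};
\draw[->] (6.1,0)--(6.9,0);
\begin{scope}[xshift=7.6cm]
\foreach \p in {0,1.8,2.7,3.6,5.4} \node[v] at (\p,0) {};
\draw (1.8,0)--(3.6,0);
\draw[dashed] (1.8,0) to[bend left=75] (3.6,0);
\draw[dashed] (0,0) to[bend right=25] (5.4,0);
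\node at (0.2,-0.5) {$\omega(x)$};
\node at (1.65,0.3) {$x$};
\node at (4.0,0.3) {$\omega(z)$};
\node at (5.2,-0.4) {$z$};
\end{scope}
\end{tikzpicture}
\caption{The passage from $\omega$ to $\omega'$. Only the dashed edges change.}
\label{fig:switch}
\end{figure}

The edge $\{\omega(x),x\}$ followed by the walk $(x,w)$ is a path without backtracking in the tree $T$, so it visits no triangle twice. Passing to $\omega'$ replaces its first and last edges, the \emph{old} edges $\{\omega(x),x\}$ and $\{\omega(z),z\}$, by the \emph{new} edges $\{\omega(z),x\}$ and $\{\omega(x),z\}$, see Figure \ref{fig:switch}. Deleting the old edges cuts $T$ into three trees. The first new edge closes a cycle in the middle tree, and the second joins the two outer trees. The resulting graph $T'$ thus has exactly one cycle, and the walk $(x,w)$ in $\Gamma(\omega')$ goes once around it. This proves the first part of \eqref{eq:switch}.

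The curves that avoid the old and new edges are the same for $\omega$ and $\omega'$. Consider any other curve with type in $W$, for either pairing, and cut it wherever it crosses an old or a new edge. Each piece starts at one of the sides $x,\omega(x),z,\omega(z)$ and follows an initial segment of a word in $U$ along unchanged edges. Hence each piece lies in $T$. The whole curve therefore lies in $T$ if the pairing is $\omega$, and in $T'$ if it is $\omega'$. By Lemma \ref{lem:walks}(b), the first case is impossible, and in the second the curve is the cycle of $T'$. This proves \eqref{eq:switch}.

\medskip\noindent\emph{Step 3: Counting.}
Among all $6N|\Omega_N|$ pairs $(\omega,x)$, let $q(\bn)$ be the proportion that are good and satisfy $\bZ_{W,N}(\omega)=\bn$. Then
\[
q(\bn)\le p(\bn)\qquad\text{and}\qquad\sum_{\bn}q(\bn)\ge1-\delta\,.
\]
On these pairs the map $(\omega,x)\mapsto(\omega',x,z)$ is injective, because $\omega=\tau\omega'\tau$. By \eqref{eq:switch} and Lemma \ref{lem:walks}(a), there are at most $|\Omega_N|\,p(\bn+\be)$ possibilities for $\omega'$, then at most $(n_{[w]}+1)/\lambda$ for $x$, and at most $6N$ for $z$. Hence
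\[
\lambda\,q(\bn)\le(n_{[w]}+1)\,p(\bn+\be)\,.
\]
So both terms inside the absolute value in \eqref{eq:goal} are at least $\lambda q(\bn)$. Their sums over $\bn$ are $\EE_N[Z_{[w],N}]$ and $\lambda$. Since $|a-b|=a+b-2\min\{a,b\}$, the left-hand side of \eqref{eq:goal} is at most
\[
\EE_N[Z_{[w],N}]+\lambda-2\lambda(1-\delta)\le\lambda\Big(\frac{7m^4}{N}+2\delta\Big)\le\frac{169\,|W|^2m^4}{N}\,,
\]
by \eqref{eq:mean} and $\lambda\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:length}]
By \eqref{eq:length}, the words in question satisfy $3\le\tr(w)\le t$ with $t=2N^{c/2}$. Petri and Walker \cite[Lemma 3.1 and Proposition 3.4]{PW} proved that there are $O(t^2\log t)$ words with $3\le\tr(w)\le t$, and that each has at most $t-1$ letters. Thus $m_{W_N}\le N$ for large $N$, and
\[
|W_N|^3\,m_{W_N}^4=O\big(t^{10}(\log t)^3\big)=O\big(N^{5c}(\log N)^3\big)=o(N)\,.
\]
The claim now follows from Theorem \ref{thm:main}.
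\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGG} R.~Arratia, L.~Goldstein and L.~Gordon: Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} \textbf{17} (1989), 9--25.

\bibitem{Barbour} A.~D.~Barbour: Stein's method and Poisson process convergence. \emph{J. Appl. Probab.} \textbf{25A} (1988), 175--184.

\bibitem{BHJ} A.~D.~Barbour, L.~Holst and S.~Janson: \emph{Poisson Approximation}. Oxford University Press, 1992.

\bibitem{Bollobas} B.~Bollob\'as: A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.} \textbf{1} (1980), 311--316.

\bibitem{BS} A.~Broder and E.~Shamir: On the second eigenvalue of random regular graphs. In: \emph{28th Annual Symposium on Foundations of Computer Science} (1987), 286--294.

\bibitem{BM} R.~Brooks and E.~Makover: Random construction of Riemann surfaces. \emph{J. Differential Geom.} \textbf{68} (2004), 121--157.

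\bibitem{DJPP} I.~Dumitriu, T.~Johnson, S.~Pal and E.~Paquette: Functional limit theorems for random regular graphs. \emph{Probab. Theory Related Fields} \textbf{156} (2013), 921--975.

\bibitem{Johnson} T.~Johnson: Exchangeable pairs, switchings, and random regular graphs. \emph{Electron. J. Combin.} \textbf{22} (2015), P1.33.

\bibitem{LeCam} L.~Le~Cam: An approximation theorem for the Poisson binomial distribution. \emph{Pacific J. Math.} \textbf{10} (1960), 1181--1197.

\bibitem{LP} M.~Liu and B.~Petri: Random surfaces with large systoles. arXiv:2312.11428.

\bibitem{MWW} B.~D.~McKay, N.~C.~Wormald and B.~Wysocka: Short cycles in random regular graphs. \emph{Electron. J. Combin.} \textbf{11} (2004), R66.

\bibitem{Petri} B.~Petri: Random regular graphs and the systole of a random surface. \emph{J. Topol.} \textbf{10} (2017), 211--267.

\bibitem{PT} B.~Petri and C.~Th\"ale: Poisson approximation of the length spectrum of random surfaces. \emph{Indiana Univ. Math. J.} \textbf{67} (2018), 1115--1141. arXiv:1605.00415.

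\bibitem{PW} B.~Petri and A.~Walker: Graphs of large girth and surfaces of large systole. \emph{Math. Res. Lett.} \textbf{25} (2018), 1937--1956.

\bibitem{Wormald} N.~C.~Wormald: The asymptotic distribution of short cycles in random regular graphs. \emph{J. Combin. Theory Ser. B} \textbf{31} (1981), 168--182.

\end{thebibliography}

\end{document}
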